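\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\tc}{\mathit{TC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\inv}{inv}
\allowdisplaybreaks

\begin{document}

\title{Necessary and Sufficient Conditions for a\\ Full Top Cycle in Large Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saile and Suksompong showed that if the edges of a tournament are oriented independently with probabilities in $[p,1-p]$, where $p\in\omega(1/n)$, then the top cycle contains all $n$ alternatives with high probability. We remove the restriction on the probabilities and give a necessary and sufficient condition. For arbitrary edge probabilities, the probability that some alternative is excluded equals, up to an absolute constant factor, the capacity of an explicit family of fewer than $4n$ sets. A larger family, still of linear size, determines it up to a factor $1+\varepsilon$. We also characterize, by an explicit sum, the expected scores that force the top cycle to contain all alternatives with high probability. Finally, we find the optimal bound under the original restriction: for every $n$ and $p$, the Condorcet random model has the stochastically smallest top cycle.
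\end{abstract}

\section{Introduction}

A tournament records the winner of every pairwise comparison in a set of alternatives, such as the teams of a league or the candidates in an election. One of the most basic ways to choose from a tournament is the \emph{top cycle}, the smallest nonempty set whose members beat all outsiders. It excludes nothing precisely when the tournament is strongly connected. To judge how often it is informative, one therefore has to know when a random tournament is likely to be strongly connected.

\citet{MM} proved that almost all tournaments have this property. \citet{LRG} studied the \emph{Condorcet random model}, which reverses each edge of a linear order with probability $p\le 1/2$, and located the threshold at $p=\Theta(1/n)$. \citet{SS} then let every edge have its own probability. Their main theorem says that the top cycle selects all alternatives with high probability if all edge probabilities lie in $[p,1-p]$ for some $p\in\omega(1/n)$.

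This condition is far from necessary. A single comparison whose outcome is certain makes the theorem inapplicable, and Saile and Suksompong themselves asked for a generalization in which some probabilities leave the range. Moreover, their estimate is not tight within the range. For $p=c/n$ with $c\ge10$, their proof bounds the probability of an exclusion by $16ce^{-c/2}$, while its limit in the Condorcet random model is $2e^{-c}-e^{-2c}$.

In this paper, we settle both issues. In Section~\ref{sec:TC} we assume only that the edges are independent. Among the exponentially many sets that could dominate their complement, we identify fewer than $4n$, called \emph{peaks}, whose capacity gives the probability of an exclusion up to an absolute constant factor. Thus the top cycle selects all alternatives with high probability \emph{if and only if} this capacity tends to zero. Relaxing the definition of a peak improves the factor to $1+\varepsilon$. In Section~\ref{sec:scores} we consider the slack $\lambda_k$ of the expected scores in the $k$th inequality of \citet{Landau}. We bound the probability of an exclusion by $18\sum_k e^{-\lambda_k}$, and we prove that $\sum_k e^{-\lambda_k}\to0$ is the weakest sufficient condition that depends only on the expected scores. In Section~\ref{sec:range} we return to the range $[p,1-p]$ and show that the Condorcet random model is exactly the worst case, for every $n$ and $p$.

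\subsection{Related Work}

\citet{MS} strengthened the conclusion of Saile and Suksompong's theorem: under the same hypothesis, with high probability every alternative reaches every other in at most six steps. Our concern is the hypothesis, and we do not bound path lengths. \citet{KKS} showed that a tournament with all in- and outdegrees at least $d$ is likely to become highly connected once $\omega(n/(d+1))$ random edges are reoriented at random. Strong connectivity also governs the existence of the maximum likelihood estimator in the Bradley--Terry model, for which \citet{BR} gave a sufficient condition. We know of no earlier characterization for arbitrary edge probabilities.

Several of our tools come from elsewhere. Lemma~\ref{lem:cap} is a special case of the capacity estimate of \citet{BPP} for Markov chains; the new step is the reduction to linearly many sets. Lemma~\ref{lem:count} is a weighted relative of the bound of \citet{FP} on the number of small cuts in terms of integer partitions, and it replaces the majorization argument of \citet{SS}. The construction for Theorem~\ref{thm:converse} is modeled on random coverings by intervals \citep{Shepp}. The proof of Theorem~\ref{thm:worst} adapts to tournaments an operation that \citet{Kelmans} used for the reliability of undirected graphs.

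\section{Preliminaries}

A tournament $T$ on the set of alternatives $A=[n]=\{1,\dots,n\}$, where $n\ge2$, has exactly one directed edge between any two alternatives. A set $X$ \emph{dominates} a disjoint set $Y$ if all edges between them point from $X$ to $Y$. A nonempty proper subset of $A$ is \emph{dominant} if it dominates its complement. The dominant sets are nested, and the $j$th smallest is the union of the first $j$ strong components of $T$. The top cycle $\tc(T)$ is the smallest dominant set, or $A$ if there is none. We write $T[B]$ for the subtournament on $B$.

Throughout, the edge between $i$ and $j$ points to $j$ with probability $p_{i,j}=1-p_{j,i}\in[0,1]$, independently of the other edges. The Condorcet random model $T_p$ has $p_{j,i}=p$ for all $i<j$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$. Constants hidden by $O(\cdot)$ are absolute, and $\log$ is the natural logarithm.

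For disjoint $X,Y$, let $P(X,Y)=\prod_{i\in X,\,j\in Y}p_{i,j}$, and let $P(B)=P(B,A\setminus B)$. For a family $\cF$ of nonempty proper subsets of $A$, let $\rho(\cF)$ be the probability that some member of $\cF$ is dominant. If $P(S)>0$ for all $S\in\cF$, the \emph{capacity} of $\cF$ is
\[
\capa(\cF)=\Bigg(\min_\mu\sum_{\substack{S,S'\in\cF\\ S\subseteq S'}}\frac{\mu(S)\mu(S')}{P(S,A\setminus S')}\Bigg)^{-1},
\]
where $\mu$ ranges over the probability distributions on $\cF$. We set $\capa(\emptyset)=0$.

We need three tools. The first is the usual uncrossing inequality for cuts, with an extra factor that is special to tournaments.

\begin{lemma}\label{lem:uncross}
For all $B,C\subseteq A$, we have $P(B)P(C)\le 4^{-|B\setminus C|\,|C\setminus B|}\,P(B\cap C)P(B\cup C)$.
\end{lemma}

\begin{proof}
Comparing factors gives $P(B)P(C)=P(B\cap C)P(B\cup C)\prod p_{i,j}p_{j,i}$, where the product is over $i\in B\setminus C$ and $j\in C\setminus B$. Each term $p_{i,j}p_{j,i}$ is at most $1/4$.
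\end{proof}

The other two are proved in the appendix.

\begin{lemma}[\citealp{BPP}]\label{lem:cap}
Suppose that $P(S)>0$ for all $S\in\cF$. Then $\rho(\cF)=\sum_{S\in\cF}\nu(S)$, where $\nu$ is the unique solution of the triangular system
\[
\sum_{S\in\cF,\ S\subseteq S'}\frac{\nu(S)}{P(S,A\setminus S')}=1\qquad(S'\in\cF).
\]
Moreover, $\frac12\capa(\cF)\le\rho(\cF)\le\capa(\cF)$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $0<q<1$ and $z>0$, and let $u_{i,j}\ge0$ satisfy $u_{i,j}u_{j,i}\le q$ for all $i\ne j$. Put $Q(C)=z^{|C|}\prod_{i\in C,\,j\notin C}u_{i,j}$ and $\Pi(q)=\prod_{m\ge1}(1-q^m)^{-1}$. For all $J\subseteq J'\subseteq A$ and all $k$,
\[
\sum_{J\subseteq C\subseteq J',\ |C|=k}Q(C)\le\Pi(q)\max_{J\subseteq C\subseteq J'}Q(C).
\]
\end{lemma}

Let $\Pi_0=\Pi(4^{-1/8})$. Taking $u_{i,j}=p_{i,j}^{1/8}$, we see that if $M>0$ and $z^{|C|}P(C)\le M$ for all $J\subseteq C\subseteq J'$, then for every $k$,
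\begin{equation}\label{eq:count}
\sum_{J\subseteq C\subseteq J',\ |C|=k}\left(\frac{z^{k}P(C)}{M}\right)^{1/8}\le\Pi_0.
\end{equation}

\section{Top Cycle}\label{sec:TC}

In this section, we estimate $\Pr[\tc(T)\ne A]$ for arbitrary edge probabilities. Let $\cI$ consist of the nonempty subsets of $[n-1]$, and let $\cI'$ consist of their complements in $A$. Every nonempty proper subset of $A$ lies in exactly one of these two classes.

\begin{definition}[Peaks]
Let $h\ge0$. A set $S\in\cI\cup\cI'$ with $P(S)>0$ is an \emph{$h$-peak} if
\begin{equation}\label{eq:peak}
P(C)<2^{h+|C\triangle S|}P(S)
\end{equation}
for every proper subset or proper superset $C$ of $S$ in the same class. We denote the family of $h$-peaks by $\cP_h$. A \emph{peak} is a $0$-peak.
\end{definition}

In words, one cannot gain a factor of two per alternative by enlarging or by shrinking a peak within its class. Our main result is the following.

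\begin{theorem}\label{thm:main}
For all $n$, all edge probabilities $p_{i,j}\in[0,1]$, and all $h\ge0$, we have $|\cP_0|<4n$, $|\cP_h|=O(2^hn)$, and
\[
\rho(\cP_h)\le\Pr[\tc(T)\ne A]\le\big(1+O(2^{-h/20})\big)\rho(\cP_h).
\]
In particular, there is an absolute constant $c$ such that
\[
\tfrac12\capa(\cP_0)\le\Pr[\tc(T)\ne A]\le c\capa(\cP_0),
\]
and $\tc(T)=A$ with high probability if and only if $\capa(\cP_0)\to0$.
\end{theorem}

Lemma~\ref{lem:cap} gives $\rho(\cP_h)$ explicitly, and Appendix~\ref{app:find} shows how to list $\cP_0$ with polynomially many minimum cut computations.

Saile and Suksompong bound the sum of all the numbers $P(B)$. No argument that uses only these numbers can give a characterization (Example~\ref{ex}), so we compare events instead. We first enlarge a candidate for the top cycle and then shrink it to an $h$-peak, gaining a factor of two for each alternative moved. Inequality~\eqref{eq:count} controls the total weight that arrives at any one set. To avoid the loss in the union bound, we charge an enlargement only to one of the first few dominant sets of an outcome, and a shrinking only to one of the last few in the target family.

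Call $S\in\cI$ \emph{$h$-closed} if $P(S)>0$ and \eqref{eq:peak} holds for all proper supersets $C\in\cI$. For $S\subseteq U$ in $\cI$, write $S\preceq U$ if $P(U)>0$ and
\[
P(C)\le2^{-|C\setminus S|}P(S)\qquad\text{whenever }S\subseteq C\subseteq U.
\]
Two sets \emph{cross} if they intersect and neither contains the other. We begin by counting peaks.

\begin{lemma}\label{lem:few}
No peak in $\cI$ crosses a $0$-closed set. Moreover, $|\cP_0\cap\cI|<2n$ and $|\cP_h\cap\cI|=O(2^hn)$.
\end{lemma}

\begin{proof}
Suppose that an $h$-peak $S\in\cI$ crosses an $h$-closed set $B$. Let $a=|S\setminus B|\ge1$ and $b=|B\setminus S|\ge1$. Then $P(B\cap S)<2^{h+a}P(S)$ and $P(B\cup S)<2^{h+a}P(B)$, so Lemma~\ref{lem:uncross} gives $a(b-1)<h$. This is impossible for $h=0$. A family in $\cI$ without crossing pairs is laminar and has fewer than $2n$ members, which proves the first two claims.

For the third, take a maximal laminar subfamily of $\cP_h\cap\cI$. Every other $h$-peak $B\in\cI$ crosses some member $S$ of it, so it suffices to count such $B$ for a fixed $S$. By the above and symmetry, $a,b<h+1$. Lemma~\ref{lem:uncross} and \eqref{eq:peak} for $B$ give
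\[
P(B\cap S)\ge2^{a-h}P(S)\quad\text{and}\quad P(B\cup S)\ge2^{b-h}P(S).
\]
Fix $a$, $b$, and $x=\min(B\cap S)$. As $x$ is among the $a+1$ smallest elements of $S$, there are at most $(h+2)^3$ choices. Apply \eqref{eq:count} once with $(J,J')=(\{x\},S)$, $z=2$, $M=2^{h+|S|}P(S)$, and once with $(J,J')=(S,[n-1])$, $z=1/2$, $M=2^{h-|S|}P(S)$. The terms of $B\cap S$ and $B\cup S$ in the respective sums are at least $2^{-h/4}$. Hence there are at most $\Pi_02^{h/4}$ possibilities for each of these two sets, and together they determine $B$. The total is at most $\Pi_0^2(h+2)^32^{h/2}=O(2^h)$.
\end{proof}

The next lemma is the enlarging step.

\begin{lemma}\label{lem:up}
Let $\cG$ consist of all $U\in\cI$ such that $S\preceq U$ for some $(h/2)$-closed set $S$. Then $\rho(\cI)\le(1+O(2^{-h/8}))\rho(\cG)$.
\end{lemma}

\begin{proof}
List $\cI$ in a fixed order of nonincreasing $P$. For $x\in B\in\cI$, let $\sigma(B,x)$ be the first set in the list that maximizes $2^{-|B\triangle C|}P(C)$ over all $C\in\cI$ containing $x$. Given $B\in\cI\setminus\cG$ with $P(B)>0$, define
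\[
x=\min B,\quad B^*=\sigma(B,x),\quad I=B\cap B^*,\quad U=B\cup B^*,\quad d=|B^*\setminus B|.
\]
We have $P(B^*)\ge P(B)$, so Lemma~\ref{lem:uncross} gives $0<P(B)P(B^*)\le P(I)P(U)$. Write $P(I)=2^{-\tau}P(B^*)$, so that $P(B)\le2^{-\tau}P(U)$. We make four observations.

(i) \emph{If $x\in C\in\cI$ and $C\ne B^*$, then $P(C)<2^{|C\triangle B^*|}P(B^*)$.} Otherwise the triangle inequality would make $C$ a maximizer as well, and it would precede $B^*$ in the list. In particular, $B^*$ is $0$-closed.

(ii) \emph{If $I\subseteq C\subseteq U$, then $P(C)\le2^{-|C\triangle B^*|}P(B^*)$.} This follows from the maximality of $B^*$, since $|B\triangle B^*|=|B\triangle C|+|C\triangle B^*|$. Hence $\tau\ge d$ and $B^*\preceq U$, and so $U\in\cG$.

(iii) \emph{We have $\tau\ge h/4$.} For $I\subseteq C\subseteq B$, Lemma~\ref{lem:uncross} and (ii) give
\[
P(C)\le P(I)P(C\cup B^*)/P(B^*)\le2^{-|C\setminus I|}P(I).
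\]
Thus $I\preceq B$, and since $B\notin\cG$, the set $I$ is not $(h/2)$-closed. On the other hand, (i) gives $P(C)\le2^{|C\setminus I|+d+\tau}P(I)$ for all $C\in\cI$ containing $I$. Therefore $h/2\le d+\tau\le2\tau$.

(iv) \emph{We have $\sigma(U,x)=B^*$.} Indeed, $|B\triangle C|\le d+|U\triangle C|$ for all $C$, with equality for $C=B^*$. So $B^*$ is a maximizer for $U$, and every maximizer for $U$ is one for $B$.

Now fix $U\in\cG$ and $d$, and consider all sets $B$ that produce them. The element $x$ is among the $d+1$ smallest elements of $U$. Once $x$ is fixed, $B^*$ is determined by (iv), and $B=I\cup(U\setminus B^*)$ is determined by $I$. Since $\tau\ge\max(d,h/4)$,
\[
2^{-\tau}\le2^{-d/4-h/8}\,(2^{-d-\tau})^{1/8}.
\]
By (i), we may apply \eqref{eq:count} with $(J,J')=(\{x\},B^*)$, $z=2$, and $M=2^{|B^*|}P(B^*)$. It shows that the factors $(2^{-d-\tau})^{1/8}$ sum over $I$ to at most $\Pi_0$. Consequently, the sets $B$ that produce $U$ and $d$ satisfy
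\[
\sum_BP(B)\le\Pi_0(d+1)2^{-d/4-h/8}P(U).
\]

Let $R_{U,d}$ be the event that $T[U]$ has at most $d+1$ strong components. It occurs whenever $T[B]$ is strongly connected, so $\Pr[\tc(T)=B]\le P(B)\Pr[R_{U,d}]$. It is also independent of the event that $U$ is dominant. In any outcome, at most $d+1$ dominant sets $U$ satisfy $R_{U,d}$, and hence
\[
\sum_{U\in\cG}P(U)\Pr[R_{U,d}]\le(d+1)\rho(\cG).
\]
Since some member of $\cI$ is dominant exactly when $\tc(T)\in\cI$, we conclude that
\[
\rho(\cI)\le\rho(\cG)+\sum_{B\in\cI\setminus\cG}\Pr[\tc(T)=B]
\le\rho(\cG)\Big(1+\Pi_02^{-h/8}\sum_{d\ge0}(d+1)^22^{-d/4}\Big).\qedhere
\]
\end{proof}

Our last lemma is the shrinking step.

\begin{lemma}\label{lem:down}
Let $\cF$ be a family of $h$-closed sets and let $\cG\subseteq\cI$. Suppose that for each $U\in\cG\setminus\cF$ there is $S\in\cF$ with $S\preceq U$ and $P(U)\le2^{-h/4}P(S)$. Then $\rho(\cG)\le(1+O(2^{-h/20}))\rho(\cF)$.
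\end{lemma}

\begin{proof}
Assign such a set $S$ to each $U\in\cG\setminus\cF$, and let $t=\lfloor\log_2(P(S)/P(U))\rfloor$. Then $t\ge\lfloor h/4\rfloor$ and $t\ge|U\setminus S|$, and so
\[
\frac{P(U)}{P(S)}\le2^{h/8-3t/4}\left(\frac{2^{-|U|}P(U)}{2^{h-|S|}P(S)}\right)^{1/8}.
\]
For fixed $S$ and $t$, there are at most $t+1$ possible sizes of $U$. Applying \eqref{eq:count} with $(J,J')=(S,[n-1])$, $z=1/2$, and $M=2^{h-|S|}P(S)$, we find that the sets $U$ with these values of $S$ and $t$ satisfy
\begin{equation}\label{eq:weight}
\sum_U\frac{P(U)}{P(S)}\le\Pi_0(t+1)2^{h/8-3t/4}.
\end{equation}

We claim that if $F\in\cF$ contains $S$ but not $U$, then $|F\setminus S|<t+h+1$. Let $a=|U\setminus F|\ge1$ and $b=|F\setminus U|$. If $b=0$, then $|F\setminus S|\le|U\setminus S|\le t$. Otherwise $2ab\ge a+b$, and Lemma~\ref{lem:uncross} gives
\[
P(U)\le2^{-a-b}P(U\cap F)\frac{P(U\cup F)}{P(F)}
\le2^{-a-b}\,2^{-|(U\cap F)\setminus S|}P(S)\,2^{h+a}=2^{h-|F\setminus S|}P(S).
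\]
As $P(U)>2^{-t-1}P(S)$, the claim follows.

Let $H_U$ be the event that there is no $F\in\cF$ containing $U$ for which $F\setminus U$ dominates $A\setminus F$. It depends only on $T[A\setminus U]$, so it is independent of the dominance of $U$ and of the dominance of $S$. If $U$ is dominant and no member of $\cF$ is, then $H_U$ occurs. Thus
\[
\rho(\cG)\le\rho(\cF)+\sum_{U\in\cG\setminus\cF}P(U)\Pr[H_U].
\]
Let $L_{S,t}$ be the event that $S$ is dominant and is contained in at most $t+h+2$ dominant members of $\cF$. If $H_U$ occurs, no dominant member of $\cF$ contains $U$. Dominant sets have distinct sizes, so the claim yields $P(S)\Pr[H_U]\le\Pr[L_{S,t}]$. In any outcome, $L_{S,t}$ holds for at most $t+h+2$ sets $S\in\cF$, so $\sum_{S\in\cF}\Pr[L_{S,t}]\le(t+h+2)\rho(\cF)$. Together with \eqref{eq:weight}, this gives
\[
\rho(\cG)\le\rho(\cF)\Big(1+\Pi_0\sum_{t\ge\lfloor h/4\rfloor}(t+1)(t+h+2)2^{h/8-3t/4}\Big).
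\]
The sum is $O((h+1)^22^{-h/16})=O(2^{-h/20})$.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cG$ be as in Lemma~\ref{lem:up}, and let $\cC$ be the family of all $h$-closed sets. We apply Lemma~\ref{lem:down} twice.

First, let $U\in\cG\setminus\cC$, choose an $(h/2)$-closed set $S\preceq U$, and put $d=|U\setminus S|$. Since $U\notin\cC$, some $C\in\cI$ with $C\supsetneq U$ satisfies
\[
2^{h+|C\setminus U|}P(U)\le P(C)<2^{h/2+|C\setminus S|}P(S).
\]
Hence $P(U)/P(S)\le\min(2^{d-h/2},2^{-d})\le2^{-h/4}$. As $S\in\cC$, we get $\rho(\cG)\le(1+O(2^{-h/20}))\rho(\cC)$.

Second, let $U\in\cC\setminus\cP_h$, and let $S$ be a smallest maximizer of $2^{|C|}P(C)$ over the nonempty sets $C\subseteq U$. Then $S\preceq U$, and \eqref{eq:peak} holds when $\emptyset\ne C\subsetneq S$ or $S\subsetneq C\subseteq U$. For any other proper superset $C\in\cI$ of $S$,
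\[
P(C)\le P(C\cap U)\frac{P(C\cup U)}{P(U)}<2^{h+|C\setminus U|}P(S).
\]
So $S\in\cP_h$. Since $U$ is $h$-closed but not an $h$-peak, some nonempty $C\subsetneq U$ satisfies $2^{h+|U|}P(U)\le2^{|C|}P(C)\le2^{|S|}P(S)$. Thus $P(U)\le2^{-h}P(S)$, and we get $\rho(\cC)\le(1+O(2^{-h/20}))\rho(\cP_h\cap\cI)$.

With Lemma~\ref{lem:up}, it follows that $\rho(\cI)-\rho(\cP_h\cap\cI)=O(2^{-h/20})\rho(\cP_h)$. Reversing all edges and taking complements exchanges $\cI$ and $\cI'$, so this estimate and Lemma~\ref{lem:few} also hold for $\cI'$. Finally,
\[
0\le\Pr[\tc(T)\ne A]-\rho(\cP_h)\le\big(\rho(\cI)-\rho(\cP_h\cap\cI)\big)+\big(\rho(\cI')-\rho(\cP_h\cap\cI')\big).
\]
This proves the first statement. The second follows from the case $h=0$ and Lemma~\ref{lem:cap}.
\end{proof}

A union bound over the peaks gives the following.

\begin{corollary}\label{cor:max}
Let $\pi$ be the largest value of $P(B)$ over the nonempty proper subsets $B$ of $A$. Then $\pi\le\Pr[\tc(T)\ne A]=O(n\pi)$.
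\end{corollary}

Both ends of this range occur, even for the same function $P$. A characterization must therefore take correlations into account, as the capacity does.

\begin{example}\label{ex}
Split $n=3m$ alternatives into an ordered sequence of $m$ fixed directed triangles. Edges between triangles point forward with certainty, except for some special edges, which point forward with probability $\delta=n^{-1/2}$. In the first model, a single special edge joins the first and last triangles. In the second, one special edge joins each pair of consecutive triangles. In both models, $P(B)=\delta$ if $B$ is the union of the first $j$ triangles with $1\le j<m$, and $P(B)=0$ for all other nonempty proper subsets. Yet $\Pr[\tc(T)\ne A]$ equals $\delta\to0$ in the first model and $1-(1-\delta)^{m-1}\to1$ in the second. With $\delta=1/n$ instead, the second model attains the upper bound of Corollary~\ref{cor:max} up to a constant factor.
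\end{example}

\section{Expected Scores}\label{sec:scores}

In this section, we ask what can be concluded from the expected scores $s_i=\sum_{j\ne i}p_{i,j}$ alone. Label the alternatives so that $s_1\ge\dots\ge s_n$, and for $k\in[n-1]$ let
\[
\lambda_k=\sum_{i=1}^k(n-i-s_i)=\sum_{i\le k<j}p_{j,i}.
\]
This is the expected number of losses of the top $k$ alternatives to the others. A deterministic tournament is strongly connected exactly when all $\lambda_k$ are positive. We prove a probabilistic counterpart (Theorem~\ref{thm:scores}) and show that it is tight for every sequence of expected scores (Theorem~\ref{thm:converse}).

\begin{theorem}\label{thm:scores}
For all edge probabilities, $\Pr[\tc(T)\ne A]\le18\sum_{k=1}^{n-1}e^{-\lambda_k}$.
\end{theorem}

\begin{proof}
Let $u_{i,j}=(1-p_{j,i})e^{p_{j,i}}$. Then $u_{i,j}\le1$ and $u_{i,j}u_{j,i}=e\,p_{i,j}p_{j,i}\le e/4$. If $|B|=k$, then
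\[
\sum_{i\in B,\,j\notin B}p_{j,i}=\sum_{i\in B}(n-1-s_i)-\binom k2\ge\lambda_k,
\]
and so $P(B)\le e^{-\lambda_k}\prod_{i\in B,\,j\notin B}u_{i,j}$. Lemma~\ref{lem:count} with $z=1$ and $(J,J')=(\emptyset,A)$ gives $\sum_{|B|=k}P(B)\le\Pi(e/4)e^{-\lambda_k}$. It remains to sum over $k$ and use $\Pi(e/4)<18$.\footnote{For $q=e/4$, we have $\prod_{m\le10}(1-q^m)>0.06$ and $\prod_{m>10}(1-q^m)\ge1-q^{11}/(1-q)>0.95$.}
\end{proof}

If all probabilities lie in $[p,1-p]$, then $\lambda_k\ge pk(n-k)$, and the sum tends to zero for $p\in\omega(1/n)$. This recovers the theorem of \citet{SS}. Theorem~\ref{thm:scores} also covers the \emph{gap model} that they studied experimentally, in which $p_{i,j}=\frac12+(\frac12-p)\frac{j-i}{n-1}$. Here $\lambda_k\ge k(n-k)\frac{n-2}{4(n-1)}$ for every $p\in[0,1/2]$, so $\Pr[\tc(T)\ne A]=O(e^{-n/4})$ even for $p=0$.

We turn to the converse.

\begin{theorem}\label{thm:converse}
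For every $\varepsilon\in(0,1]$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\sum_ke^{-\lambda_k}\ge\varepsilon$, then there are edge probabilities with the same expected scores for which $\Pr[\tc(T)\ne A]\ge\delta$.
\end{theorem}

We will prescribe upset probabilities across selected cuts. The following lemma, proved in the appendix, supplies the remaining ones. Say that a pair $i<j$ \emph{straddles} $k$ if $i\le k<j$, and let $D_k$ be the event that $[k]$ is dominant.

\begin{lemma}\label{lem:complete}
Let $K\subseteq[n-1]$, let $b_{i,j}\ge0$ for $i<j$, and put $W(k,l)=\sum_{i\le k,\,j>l}b_{i,j}$ for $k\le l$. Suppose that $W(k,k)\le\lambda_k$ for all $k$, with equality for $k\in K$, and that $b_{i,j}\le1$ for all pairs that straddle a member of $K$. Then there are edge probabilities with expected scores $s_1,\dots,s_n$ such that
\[
\Pr[D_k]\ge\prod_{i\le k<j}(1-b_{i,j})\quad\text{and}\quad\Pr[D_k\cap D_l]\le e^{W(k,l)-\lambda_k-\lambda_l}
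\]
for all $k\le l$ in $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose first that the smallest $\lambda_k$ satisfies $e^{-\lambda_k}\ge\varepsilon^2/400$. Take $K=\{k\}$, and let $b_{i,j}=\lambda_k/(k(n-k))$ for the pairs that straddle $k$ and $b_{i,j}=0$ otherwise. For large $n$ these numbers are at most $1/2$, and Lemma~\ref{lem:complete} gives $\Pr[D_k]\ge e^{-2\lambda_k}\ge(\varepsilon^2/400)^2$.

Assume now that $e^{-\lambda_k}<\varepsilon^2/400$ for all $k$. Let $\psi(x)=2\log(1+1/x)$ and $\gamma_k=1/(e^{\lambda_k/2}-1)$. Then $\psi(\gamma_k)=\lambda_k$ and $e^{-\lambda_k}\le\gamma_k^2\le2e^{-\lambda_k}$. With all indices in $[n-1]$, define
\[
g_k=\max_j0.9^{|k-j|}\gamma_j,\qquad\Gamma=\sum_kg_k^2,\qquad G(k,l)=g_k+\dots+g_l.
\]
We have $\Gamma\ge\varepsilon$, $g_k^2\le\varepsilon^2/200$, and $g_{k\pm1}\ge0.9g_k$. An index $j$ attaining the maximum in the definition of $g_k$ belongs to $K_0=\{j:g_j=\gamma_j\}$. Since $\sum_{m\in\mathbb Z}0.81^{|m|}<10$, it follows that $\sum_{k\in K_0}g_k^2\ge\Gamma/10$. We also have
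\begin{equation}\label{eq:energy}
\sum_{k<l}\frac{g_k^2g_l^2}{G(k,l)^2}\le2\Gamma.
\end{equation}
Indeed, $g_l/G(k,l)^2\le1/G(k,l-1)-1/G(k,l)$, so $\sum_{l>k}g_l/G(k,l)^2\le1/g_k$. Hence the pairs with $g_l\le g_k$ contribute at most $\Gamma$, and the other pairs are symmetric.

\emph{Construction.} Put $W(k,l)=\psi(G(k,l))$ for $1\le k\le l<n$, and $W(k,l)=0$ if $k=0$ or $l=n$. For $i<j$, let
\[
b_{i,j}=W(i,j-1)-W(i-1,j-1)-W(i,j)+W(i-1,j).
\]
By telescoping, $W$ agrees with the function in Lemma~\ref{lem:complete}. Also $W(k,k)=\psi(g_k)\le\lambda_k$, with equality on $K_0$. Since $0<\psi(x)\le2/x$, $0<-\psi'(x)\le2/x$, and $0<\psi''(x)\le2/x^2$, integration and $\log(1+y)\le y$ give
\begin{equation}\label{eq:b}
0\le b_{i,j}\,G(i,j-1)\le
\begin{cases}
2g_{i-1}g_j/G(i-1,j)&\text{if }i>1,\ j<n,\\
2g_j&\text{if }i=1,\ j<n,\\
2g_{i-1}&\text{if }i>1,\ j=n,\\
2&\text{if }i=1,\ j=n.
\end{cases}
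\end{equation}
If the pair straddles some $k$ with $3\le k\le n-3$, then $b_{i,j}\le0.9$. In the first case, this holds because $g_{i-1},g_j\le\frac{10}9G(i,j-1)$, which gives $b_{i,j}\le200/261$. In the second, $G(1,j-1)\ge(0.9+0.9^2+0.9^3)g_j$, and the third is symmetric. In the fourth, $G(1,n-1)\ge\Gamma/\max_kg_k\ge14$.

Let $V_k=\sum_{i\le k<j}b_{i,j}^2$. By \eqref{eq:energy} and \eqref{eq:b},
\[
\sum_kg_k^2V_k\le b_{1,n}^2\Gamma+\sum_{(i,j)\ne(1,n)}b_{i,j}^2\,G(i,j-1)^2\le(1+8+4+4)\Gamma=17\Gamma.
\]
Hence $K=\{k\in K_0:3\le k\le n-3,\ V_k\le850\}$ satisfies
\[
\sum_{k\in K}g_k^2\ge\frac\Gamma{10}-\frac{4\Gamma}{200}-\frac{17\Gamma}{850}\ge\frac\Gamma{20}.
\]

\emph{Second moment.} Take the model given by Lemma~\ref{lem:complete}, and let $N$ count the $k\in K$ for which $D_k$ occurs. As $1-y\ge e^{-y-2y^2}$ on $[0,0.9]$, we have $\Pr[D_k]\ge e^{-\lambda_k-1700}$ for $k\in K$. So $\E[N]\ge\alpha\Gamma$ with $\alpha=e^{-1700}/40$. For $k<l$ in $K$, we have $\Pr[D_k]\le g_k^2$ and
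\[
\Pr[D_k\cap D_l]\le g_k^2g_l^2\big(1+G(k,l)^{-1}\big)^2\le2g_k^2g_l^2\big(1+G(k,l)^{-2}\big).
\]
By \eqref{eq:energy}, $\E[N^2]\le9\Gamma+2\Gamma^2$. Therefore
\[
\Pr[\tc(T)\ne A]\ge\Pr[N>0]\ge\frac{\E[N]^2}{\E[N^2]}\ge\frac{\alpha^2\Gamma}{9+2\Gamma}\ge\frac{\alpha^2\varepsilon}{11}.\qedhere
\]
\end{proof}

The two theorems combine into a characterization.

\begin{corollary}
Fix an attainable vector of expected scores for each $n$. Then $\tc(T)=A$ holds with high probability for every choice of edge probabilities with these expected scores if and only if $\sum_{k=1}^{n-1}e^{-\lambda_k}\to0$.
\end{corollary}

\section{Bounded Probabilities}\label{sec:range}

In this section, we determine the optimal bound under the hypothesis of Saile and Suksompong. Let $Z(T)\subseteq[n-1]$ be the set of sizes of the dominant sets of $T$.

\begin{theorem}\label{thm:worst}
Let $0\le p\le1/2$, and suppose that $p_{i,j}\in[p,1-p]$ for all $i\ne j$. Then $\E[\varphi(Z(T))]\le\E[\varphi(Z(T_p))]$ for every real function $\varphi$ that is nondecreasing under inclusion. In particular, for all $n$ and $k$,
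\[
\Pr[|\tc(T)|\le k]\le\Pr[|\tc(T_p)|\le k].
\]
\end{theorem}

Saile and Suksompong showed that $T_p$ maximizes the union bound, that is, the expected number of dominant sets. Theorem~\ref{thm:worst} concerns the probability itself. The first step of the proof is theirs.

\begin{proof}
We may assume that $p<1/2$. The expectation is affine in each variable $p_{i,j}$ with $i<j$, so it has a maximizer in which all probabilities are $p$ or $1-p$. Among these maximizers, choose one with the largest $\sum_is_i^2$, where $s_i=\sum_{j\ne i}p_{i,j}$. If the $s_i$ are distinct, the likelier orientations form a tournament with distinct outdegrees. This tournament is transitive, so the model is $T_p$ up to relabeling.

Suppose instead that $s_u=s_v$, where $p_{u,v}=1-p$. For every $w\notin\{u,v\}$, swap $p_{u,w}$ and $p_{v,w}$ if $p_{u,w}<p_{v,w}$. At least one swap occurs, because $s_u=s_v$ and $p_{u,v}>p_{v,u}$. The swaps preserve $s_u+s_v$ and all other expected scores, so $\sum_is_i^2$ strictly increases. We obtain a contradiction by showing that $\E[\varphi(Z(T))]$ does not decrease.

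Condition on $T[A\setminus\{u,v\}]$ and, for every $w\notin\{u,v\}$, on how many of $u,v$ dominate $w$. This information has the same distribution before and after the swaps. What remains is a collection of $m\ge1$ independent binary choices. One is between $u\to v$ and $v\to u$. For each $w$ dominated by exactly one of $u,v$, there is another between $u\to w\to v$ and $v\to w\to u$. Let $(1+y_r)/2$ be the probability of the first option in choice $r$. For the choice at $w$, the two options have odds $p_{u,w}(1-p_{v,w}):p_{v,w}(1-p_{u,w})$. Hence the swaps replace every $y_r$ by $|y_r|$.

Whether a set containing both or neither of $u,v$ is dominant is determined by the conditioning. Let $Z_0$ be the set of sizes of such dominant sets. If the choices are not unanimous, then $u$ and $v$ reach each other, so $Z(T)=Z_0$. The two unanimous outcomes are isomorphic via exchanging $u$ and $v$, so they give the same set $Z_1\supseteq Z_0$. Their total probability is
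\[
\prod_{r=1}^m\frac{1+y_r}2+\prod_{r=1}^m\frac{1-y_r}2=2^{1-m}\sum_{\substack{R\subseteq[m]\\ |R|\text{ even}}}\ \prod_{r\in R}y_r,
\]
which does not decrease when every $y_r$ is replaced by $|y_r|$. Since $\varphi(Z_1)\ge\varphi(Z_0)$, the first statement follows. For the second with $k<n$, let $\varphi(Z)$ indicate whether $Z$ meets $[k]$.
\end{proof}

\citet{LRG} proved that $\Pr[\tc(T_{c/n})=A]\to(1-e^{-c})^2$ for every constant $c>0$. This yields the exact behavior at the threshold.

\begin{corollary}
For every constant $c>0$, the minimum of $\Pr[\tc(T)=A]$ over all edge probabilities in $[c/n,1-c/n]$ converges to $(1-e^{-c})^2$.
\end{corollary}

Our results also apply to the majority tournaments of \citet{SS}, in which an odd number $r$ of voters decide all pairs independently. If every voter's probabilities lie in $[q,1-q]$, then the edges are independent with probabilities in $[p,1-p]$, where $p=\Pr[\mathrm{Bin}(r,q)>r/2]$. By Theorem~\ref{thm:worst}, the top cycle is stochastically smallest when all voters follow a common linear order with error probability $q$.

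\section{Conclusion}

We have characterized the tournaments with independent edges in which the top cycle selects all alternatives with high probability. We have also found the best possible guarantee when only the expected scores, or only the range of the probabilities, are known. We did not try to optimize the constants in Theorems~\ref{thm:main}--\ref{thm:converse}.

Our arguments rely on the fact that the obstructions to a full top cycle are nested. This is not true of the uncovered set, and it would be interesting to find a necessary and sufficient condition for that solution. Another direction is to allow the dependence between edges that arises from voters with transitive preferences.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:cap}}

We follow \citet{BPP} and assume that $\cF\ne\emptyset$. Let $\nu(S)$ be the probability that $S$ is the smallest dominant member of $\cF$, so that $\sum_S\nu(S)=\rho(\cF)$. This event involves only edges with an endpoint in $S$. Hence, for $S'\in\cF$,
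\[
P(S')=\sum_{S\in\cF,\ S\subseteq S'}\nu(S)P(S'\setminus S,A\setminus S').
\]
Dividing by $P(S')$ gives the triangular system. For $\mu=\nu/\rho(\cF)$, the sum in the definition of capacity thus equals $1/\rho(\cF)$, so $\rho(\cF)\le\capa(\cF)$.

Conversely, let $\mu$ attain the minimum, and let $N$ be the sum of $\mu(S)/P(S)$ over the dominant $S\in\cF$. Then $\E[N]=1$. Two sets that are not nested are never both dominant, while $S\subseteq S'$ are both dominant with probability $P(S)P(S')/P(S,A\setminus S')$. So $\E[N^2]\le2/\capa(\cF)$, and the Cauchy--Schwarz inequality gives $\rho(\cF)\ge\Pr[N>0]\ge\capa(\cF)/2$.

\subsection{Proof of Lemma~\ref{lem:count}}

Let $\Sigma$ be the sum and $M$ the maximum in the statement. We may assume that $\Sigma>0$. Draw a set $X$ from the range of the sum with probability $\mu(X)=Q(X)/\Sigma$. Put $x_i=\Pr[i\in X]$, and relabel so that $x_1\ge\dots\ge x_n$. Let $Y=\{i:x_i>\xi\}$, where $\xi$ is uniform on $(0,1)$. Then $J\subseteq Y\subseteq J'$ and $\E[|Y|]=k$.

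For $i<j$, let $\delta_{i,j}=\Pr[i\notin X,\,j\in X]$, so that $\Pr[i\in X,\,j\notin X]=x_i-x_j+\delta_{i,j}$. The corresponding probabilities for $Y$ are $0$ and $x_i-x_j$. Let $\inv(X)$ count the pairs $i<j$ with $i\notin X$ and $j\in X$. Then
\[
\E[\log Q(X)]=\E[\log Q(Y)]+\sum_{i<j}\delta_{i,j}\log(u_{i,j}u_{j,i})\le\log M+\E[\inv(X)]\log q.
\]
(If some $u_{i,j}$ is zero, then $\Pr[i\in X,\,j\notin X]=0$, so every coefficient of $\log u_{i,j}$ vanishes and these terms are omitted.) By Jensen's inequality,
\[
\log\Sigma=\E\left[\log\frac{Q(X)}{\mu(X)}\right]\le\log M+\E\left[\log\frac{q^{\inv(X)}}{\mu(X)}\right]\le\log M+\log\sum_{|C|=k}q^{\inv(C)}.
\]
A set $C=\{c_1<\dots<c_k\}$ is determined by the nondecreasing sequence $(c_r-r)_{r\le k}$, whose nonzero terms form an integer partition of $\inv(C)$. The last sum is therefore at most $\Pi(q)$, the generating function of integer partitions.

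\subsection{Proof of Lemma~\ref{lem:complete}}

Consider all arrays $b'_{i,j}\ge0$, indexed by $i<j$, such that
\begin{itemize}
\item $\sum_{i\le k<j}b'_{i,j}=\lambda_k$ for all $k\in[n-1]$;
\item $\sum_{i\le k,\,j>l}b'_{i,j}=W(k,l)$ for all $k\le l$ in $K$;
\item for each $k\in K$, the entries that straddle $k$ are at most $1$, and $\prod_{i\le k<j}(1-b'_{i,j})\ge\prod_{i\le k<j}(1-b_{i,j})$.
\end{itemize}
These arrays form a compact set. It is nonempty, as one sees by increasing $b_{k,k+1}$ for $k\notin K$. Choose a member that minimizes $\sum_{i<j}(b'_{i,j}-1/2)^2$, and put $p'_{j,i}=b'_{i,j}$ and $p'_{i,j}=1-b'_{i,j}$. With $\lambda_0=\lambda_n=0$, the first condition is equivalent to
\[
\sum_{j\ne i}p'_{i,j}=n-i-\lambda_i+\lambda_{i-1}=s_i\qquad\text{for all }i.
\]

Suppose that $b'_{i,j}>1$ for some $i<j$. This pair straddles no member of $K$. Since $s_i\ge s_j$ and $p'_{i,j}<p'_{j,i}$, there is $w\notin\{i,j\}$ with $p'_{i,w}>p'_{j,w}$. Decrease $p'_{j,i}$, $p'_{i,w}$, and $p'_{w,j}$ by the same small amount, and increase their complements accordingly. This preserves the row sums and strictly lowers the objective. If $i<w<j$, the two other affected entries of $b'$ increase, and they straddle no member of $K$. Otherwise these two entries straddle the same members of $K$, and they move toward each other with their sum fixed. In both cases all conditions are preserved, a contradiction.

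Hence the $p'_{i,j}$ are probabilities. The bound on $\Pr[D_k]$ is the third condition. Finally, $\Pr[D_k\cap D_l]$ is the product of $1-b'_{i,j}\le e^{-b'_{i,j}}$ over the pairs that straddle $k$ or $l$, and these entries sum to $\lambda_k+\lambda_l-W(k,l)$.

\subsection{Finding the Peaks}\label{app:find}

The function $-\log P$ is a directed cut function with nonnegative, possibly infinite, weights. Maximizing $z^{|C|}P(C)$ over $J\subseteq C\subseteq J'$ is therefore a minimum cut problem, and polynomially many such problems decide whether a given set is a peak. By symmetry, it suffices to list the peaks in $\cI$.

For $B\in\cI$, let $B^+$ be a largest maximizer of $2^{-|C|}P(C)$ over $B\subseteq C\subseteq[n-1]$, defined when the maximum is positive. This set is $0$-closed. It lies in every peak $S\in\cI$ that contains $B$, since otherwise Lemma~\ref{lem:uncross} would give $P(B^+\cap S)>2^{-|B^+\setminus S|}P(B^+)$, contradicting maximality.

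For each $x\in[n-1]$, start from $U=\{x\}^+$ and, as long as possible, replace $U$ by a smallest set of the form $(U\cup\{v\})^+$ with $v\in[n-1]\setminus U$. If $U$ is a proper subset of a peak $S\in\cI$, then the next set exists and has size at most $|S|$. By Lemma~\ref{lem:few} it does not cross $S$, so it is contained in $S$. The process thus visits every peak in $\cI$ that contains $x$, and it remains to test the $O(n^2)$ visited sets.

\end{document}
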